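# Generalized Hopf modules without flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fundamental theorem of Aguiar and Chase assumes that a comodule-monad $S$ preserves certain equalizers. We remove this hypothesis for faithful exact Hopf monads on ind-completions of tensor categories, acting on Grothendieck categories with exact products. In this setting the fundamental theorem holds if and only if $S$ is conservative and the Galois map is invertible. No exactness, continuity or additivity of $S$ is assumed. A second criterion requires only that the Galois map be an epimorphism. For Hopf algebras with bijective antipode over any commutative ring, we remove both flatness hypotheses from the Aguiar–Chase version of Schneider's theorem: one-sided purity suffices. Three counterexamples show that structural hypotheses of this kind are needed.

## 1. Introduction

### 1.1. Setting

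Let $T$ be a bimonad on a monoidal category $(\mathcal C,\otimes,\mathbf 1)$, with comonoidal structure $\psi$. Let $S$ be a *$T$-comodule-monad* on a left module category $(\mathcal M,\cdot)$. Thus $S$ is a monad with a coassociative, counital transformation
$$\chi_{X,M}:S(X\cdot M)\to TX\cdot SM$$
compatible with the units $\iota$ and the multiplications $\mu$.

Write $L:\mathcal C\to\mathcal C^T$ and $F:\mathcal M\to\mathcal M^S$ for the free algebra functors, and $U$ for forgetful functors to $\mathcal M$. The category $\mathcal C^T$ is monoidal and acts on $\mathcal M^S$. For a comonoid $C$ in $\mathcal C$, the *generalized Hopf modules* are the $LC$-comodules in $\mathcal M^S$. They form a category $\mathcal H_C$, and $F$ lifts to a functor on $C$-comodules,
$$K_C:{}^C\mathcal M\to\mathcal H_C .$$
The *Galois map* $G_X$ has components
$$G_{X,M}=(TX\cdot\mu_M)\,\chi_{X,SM}:S(X\cdot SM)\to TX\cdot SM .$$

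Put $Z=L\mathbf 1$, $g=\iota_{\mathbf 1}:\mathbf 1\to Z$, $\mathcal H=\mathcal H_{\mathbf 1}$ and $K=K_{\mathbf 1}$. If $\mathcal M$ has equalizers, $K$ has a right adjoint $R$, the *coinvariants* functor. For a Hopf module $(N,\zeta)$, the object $RN$ is the equalizer of $\zeta$ and $g\cdot UN$.

### 1.2. The best previous results

Aguiar and Chase extended a theorem of Bruguières, Lack and Virelizier [BLV, Theorem 6.11] as follows.

**Theorem** ([AC, Theorem 5.8]). *Suppose that $\mathcal M$ has equalizers of coreflexive $F$-split pairs, that $S$, $C\cdot-$ and $C\cdot C\cdot-$ preserve them, and that $S$ is conservative. Then $K_C$ is an equivalence if and only if $G_C$ is invertible.*

Mesablishvili and Wisbauer [MW, Theorem 1.10, Proposition 1.11] showed that $K_C$ is an equivalence exactly when $G_C$ is invertible and ${}^C\mathcal M\to\mathcal M^S$ is comonadic. By Beck's theorem, this still requires preservation of equalizers. Their sufficient conditions for comonadicity [MW, Proposition 1.12] are those of [AC], or a natural splitting of the unit of $S$.

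More is known for ring extensions $B\to A$.

* The functor $A\otimes_B-$ is comonadic if the map of character modules $A^+\to B^+$ splits as a map of *bimodules* [JT, M1]. One-sided purity suffices when $B$ is separable over the ground ring [M2].
* The theorems of Kreimer–Takeuchi [KT] and Schneider [Sch] deduce flatness from surjectivity of the Galois map, assuming that the Hopf algebra is finite or that $A$ is a relatively injective comodule. They have been extended to entwining structures, Hopf algebroids and coquasi-Hopf algebras [SS, ABM, Ba].

### 1.3. New results

Call $\mathcal C$ *ind-rigid* if it is a Grothendieck abelian category, $\otimes$ is cocontinuous in each variable, and:

* **(R1)** $\mathbf 1$ is noetherian, and every object is a directed union of noetherian subobjects;
* **(R2)** every noetherian object has a left and a right dual, both noetherian.

We call the noetherian objects *finite*. The ind-completion of any tensor or multitensor category is ind-rigid.

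A bimonad is a *Hopf monad* if the canonical maps
$$L(X\otimes V)\to LX\otimes V,\qquad L(V\otimes X)\to V\otimes LX \tag{1}$$
are invertible for all $X\in\mathcal C$ and $V\in\mathcal C^T$ [BLV, Theorem 2.15].

**Theorem A.** *Let $T$ be a faithful, exact, cocontinuous Hopf monad on an ind-rigid category $\mathcal C$. Let $\mathcal C$ act on a Grothendieck category $\mathcal M$, cocontinuously in each variable. Assume one of the following:*

1. *$\mathcal M$ has exact products;*
2. *the category ${}^Z\mathcal C$ of left $Z$-comodules in $\mathcal C$ has exact products;*
3. *$T\mathbf 1$ is finite.*

*Let $S$ be any $T$-comodule-monad on $\mathcal M$, and let $C$ be any comonoid whose counit is an epimorphism. The following are equivalent.*

* **(a)** *$K_C$ is an equivalence.*
* **(b)** *$S$ is conservative and $G_C$ is invertible.*
* **(c)** *$S$ is cocontinuous, every $G_{C,M}$ is an epimorphism, the unit $\mathrm{id}\to RK$ is invertible, and $R$ is exact.*
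* **(d)** *$S$ is faithful, exact and cocontinuous, and $G_X$ is invertible for every $X$.*

*In cases 2 and 3, exactness of $R$ can be omitted from* (c).

Condition 1 holds whenever $\mathcal M$ has enough projectives. If $\mathbf 1$ is simple, the condition on $C$ just says $C\ne0$. The conditions on $T$ hold, for example, for $T=H\otimes-$, where $H$ is any Hopf algebra with invertible antipode in a braided ind-rigid category.

The equivalence (a)⇔(b) is the Aguiar–Chase theorem with its equalizer hypotheses deleted. In this setting the hypothesis on $C$ holds for elementary reasons, and the substance is the removal of the hypothesis on $S$. Equivalently, "comonadic" in the criterion of [MW] is reduced to conservativity of $S$. Condition (c) extends the criteria of Schneider and Kreimer–Takeuchi to comodule-monads. Condition (d) shows that the validity of the fundamental theorem does not depend on $C$. For an ordinary Hopf algebra over a field and $S=A\otimes_B-$, Theorem A is essentially [Sch, Theorem I], and we claim no novelty in that case.

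The second theorem covers situations in which neither $S$ nor $C\cdot-$ is exact. Let $k$ be a commutative ring, $H$ a $k$-bialgebra, $A$ a left $H$-comodule algebra, $B\subseteq A^{\mathrm{co}H}$ a subalgebra, and $C$ a $k$-coalgebra. Take $T=H\otimes-$ on $k$-modules and $S=A\otimes_B-$ on left $B$-modules. Then $K_C$ maps $C$-comodules in $B$-modules to Doi–Koppinen $(A,H\otimes C)$-Hopf modules. Invertibility of $G_C$ means bijectivity of $C\otimes\mathrm{can}$, where
$$\mathrm{can}:A\otimes_BA\to H\otimes A,\qquad a\otimes a'\mapsto a_{-1}\otimes a_0a' .$$
Call $B\to A$ *right pure* if $M\to A\otimes_BM$ is injective for every left $B$-module $M$.

**Theorem B.** *Let $H$ be a Hopf algebra with bijective antipode over any commutative ring.*

1. *If $B\to A$ is right pure, then for every coalgebra $C$, the functor $K_C$ is an equivalence if and only if $C\otimes\mathrm{can}$ is bijective.*
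2. *If $K_C$ is an equivalence for some $C$ with surjective counit, then $B\to A$ is right pure.*

*In particular, $K$ is an equivalence if and only if $\mathrm{can}$ is bijective and $B\to A$ is right pure.*

The corresponding result [AC, Theorem 6.4] assumes that $A$ is faithfully flat over $B$ and that $C$ is flat over $k$. It allows any bialgebra $H$. Proposition 5.2 removes the flatness of $C$ in that generality too.

Theorem A does not cover arbitrary bimonads on arbitrary categories. Section 6 shows that (b)⇒(a) fails if one drops exactness of $T$, or all of conditions 1–3, or rigidity.

### 1.4. Facts used

An algebra map out of a free algebra is determined by its composite with $\iota$. We call comparing such composites checking *on generators*. Note that $\psi\iota=\iota\otimes\iota$ and $\chi\iota=\iota\cdot\iota$.

For $N\in\mathcal M^S$, the *Hopf operator*
$$\gamma_{X,N}:F(X\cdot UN)\to LX\cdot N$$
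is the algebra map given on generators by $\iota_X\cdot UN$. Thus $G_{X,M}=U\gamma_{X,FM}$. Besides the two criteria quoted at the start of §1.2, we use the following.

* $G_X$ is invertible if and only if $\gamma_X$ is [AC, Corollary 4.11].
* $\gamma_{\mathbf 1}:FU\to Z\cdot-$ is a morphism of comonads [AC, Lemma 5.3].

## 2. Categorical lemmas

For finite $X$, let $X^\vee$ be the dual with $\mathrm{ev}:X\otimes X^\vee\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to X^\vee\otimes X$. In any module category,
$$\operatorname{Hom}(X\cdot N,N')\cong\operatorname{Hom}(N,X^\vee\cdot N'). \tag{2}$$
By (R2), $X\mapsto X^\vee$ is an anti-equivalence of the abelian category of finite objects. It is therefore exact.

**Lemma 2.1.** *Let $\mathcal E$ be a Grothendieck category with a monoidal structure satisfying* (R1) *and* (R2)*, acting on a Grothendieck category $\mathcal N$. Suppose the functors $-\cdot N$ preserve directed colimits and are either all left exact or all right exact. Then the action is exact and cocontinuous in each variable.*

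*Proof.* For finite $X$, the functor $X\cdot-$ has adjoints on both sides. Taking directed colimits shows that $X\cdot-$ is exact and cocontinuous for every $X$.

By (2) and exactness of duality, the functors $-\cdot N$ are all left exact on finite objects if and only if they are all right exact on finite objects. Every short exact sequence in $\mathcal E$ is a directed union of short exact sequences of finite objects. Hence $-\cdot N$ is exact, and so cocontinuous. ∎

In particular, the tensor product and the action in Theorem A are exact in each variable.

**Lemma 2.2.** *Let $\Phi$ be an additive endofunctor of an abelian category, and let $u:\mathrm{id}\to\Phi$ have monic components. Then $u_M$ is the equalizer of $u_{\Phi M}$ and $\Phi u_M$.*

*Proof.* Naturality shows that $u_M$ equalizes the pair. Let $q:\Phi M\to M'$ be its cokernel. Then $\Phi(q)(u_{\Phi M}-\Phi u_M)=u_{M'}q$. Since $u_{M'}$ is monic, the equalizer is contained in $\ker q=M$. ∎

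**Lemma 2.3.** *Let an ind-rigid category act on any category, preserving equalizers in the first variable. If there is an epimorphism $C\to\mathbf 1$, then $C\cdot-$ is conservative.*

*Proof.* Some finite $X\subseteq C$ maps onto $\mathbf 1$. Put $W=X^\vee\otimes C$, and let $w:\mathbf 1\to W$ be induced by $\mathrm{coev}$. The composite $\mathbf 1\to W\to X^\vee$ is dual to the epimorphism $X\to\mathbf 1$, so $w$ is monic. Lemma 2.2, applied to $W\otimes-$, gives an equalizer
$$\mathbf 1\to W\rightrightarrows W\otimes W .$$
If $C\cdot f$ is invertible, so are $W\cdot f$ and $(W\otimes W)\cdot f$. Hence so is $f$. ∎

The next lemma adapts the use of character modules in pure descent [JT, M1]. By a *descent pair* we mean an object $N$ with a map $d:N\to SN$ such that $S(d)d=S(\iota_N)d$. Morphisms of descent pairs are maps commuting with $d$. Put $D(N,d)=\ker(d-\iota_N)$.

**Lemma 2.4.** *Let $S$ be an additive monad on a Grothendieck category $\mathcal M$, with every $\iota_M$ monic. If a cocone of descent pairs is a colimit in $\mathcal M$, then so is its image under $D$.*

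*Proof.* Choose an injective cogenerator $J$ and a retraction $r:SJ\to J$ of $\iota_J$. Let $j:D(N,d)\to N$ be the inclusion. For $f:N\to J$, set
$$p(f)=r\,S(f)\,d .$$
This is additive in $f$ and natural in $(N,d)$. We have
$$p(f)j=rS(f)\iota_Nj=r\iota_Jfj=fj .$$
If $fj=0$, injectivity of $J$ gives $f=h(d-\iota_N)$ for some $h:SN\to J$. Then
$$p(f)=rS(h)(Sd-S\iota_N)d=0 .$$
Thus $p$ induces a natural section of the surjection $\operatorname{Hom}(N,J)\to\operatorname{Hom}(D(N,d),J)$.

A retract of a limit cone is a limit cone. Hence $\operatorname{Hom}(D-,J)$ takes the given cocone to a limit. Since $\operatorname{Hom}(-,J)$ takes colimits to limits and reflects isomorphisms, the claim follows. ∎

The following proposition takes the place of flatness in the proof of Theorem A. The liftable epimorphisms in its proof are Grothendieck's projective effacements, whose relation to exact products is studied by Roos [R].

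**Proposition 2.5.** *Let an ind-rigid category $\mathcal E$ act on a Grothendieck category $\mathcal N$, cocontinuously in each variable. Let $u:\mathbf 1\to I$ be a monomorphism in $\mathcal E$. Suppose that $\mathcal N$ has exact products, or $\mathcal E$ has exact products, or $I$ is finite. Then every $N\in\mathcal N$ is a quotient of $I\cdot Q$ for some $Q\in\mathcal N$.*

*Proof.* Suppose first that $\mathcal N$ has exact products. Call a map *liftable* if it factors through every epimorphism onto its target. If $p:P\to N$ is liftable and $f:N\to Y$ is arbitrary, then $fp$ is liftable, because epimorphisms are stable under pullback.

*Step 1: every $N$ is the target of a liftable epimorphism.* Let $\Gamma$ be a generator, and let $\kappa$ be the cardinality of the set of subobjects of $N$. If $Y\to N$ is epic, then $N$ is the sum of the images of the composites $\Gamma\to Y\to N$. There are at most $\kappa$ such images. So some epimorphism $\Gamma^{(\kappa)}\to N$ factors through $Y$.

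Now take the product of all epimorphisms $\Gamma^{(\kappa)}\to N$ and pull it back along the diagonal $N\to\prod N$. The result is epic because products are exact. It is liftable by construction.

*Step 2: a tower.* Put $Q_0=N$ and choose liftable epimorphisms $p_n:Q_{n+1}\to Q_n$ for $n\ge0$. Put $Q=Q_1$ and $x_0=p_0$. Given a liftable map $x_n:Q\to Q_n$, write $x_n=p_np_{n+1}y$ and set $x_{n+1}=p_{n+1}y$. Then $x_{n+1}$ is liftable and $p_nx_{n+1}=x_n$.

*Step 3: an injective object.* For $P\in\mathcal N$, the functor $E\mapsto\operatorname{Hom}(E\cdot P,N)$ takes colimits to limits. It is therefore represented by an object $[P,N]$ of $\mathcal E$. We claim that
$$J=\varinjlim_n\,[Q_n,N]$$
is injective. By Baer's criterion, it suffices to extend a map $E'\to J$ along an inclusion $E'\subseteq E$ of finite objects.

Noetherian objects of a locally noetherian category are finitely presented, so the map factors through some $[Q_n,N]$. By (2), it corresponds to a map $Q_n\to E'^\vee\cdot N$. The composite of this map with $p_n$ lifts along the epimorphism $E^\vee\cdot N\to E'^\vee\cdot N$. The lift gives the required extension $E\to[Q_{n+1},N]\to J$.

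*Step 4.* The identity of $N$ gives a map $\mathbf 1\to[Q_0,N]\to J$. Extend it along $u$, and compose with the map $J\to[Q,N]$ defined by the $x_n$. We obtain a map $I\cdot Q\to N$ whose composite with $u\cdot Q$ is the epimorphism $x_0$. This settles the first case.

In the other two cases it suffices to find an epimorphism $I\otimes E\to\mathbf 1$, since we can then take $Q=E\cdot N$. If $\mathcal E$ has exact products, apply the first case to $\mathcal N=\mathcal E$. If $I$ is finite, then $\mathrm{ev}:I\otimes I^\vee\to\mathbf 1$ is epic, because its composite with $u\otimes I^\vee$ is the epimorphism $u^\vee$. ∎

## 3. An ind-rigid category attached to $T$

Let $\mathcal C$ and $T$ be as in Theorem A. Let $\mathcal E$ be the category of $Z$-bicomodules in $\mathcal C^T$. It is abelian and cocomplete, with finite limits and all colimits computed in $\mathcal C$. Since $\otimes$ is exact, the cotensor product $\square$ over $Z$ makes $\mathcal E$ monoidal with unit $Z$. This product preserves kernels and directed colimits in each variable.

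For an ordinary Hopf algebra, $\mathcal E$ is its category of comodules; compare [Sg]. For finite tensor categories, the construction is related to the dual categories of [EO].

If $Y$ is a $Z$-bicomodule in $\mathcal C$ with coactions $\lambda$ and $\rho$, then $LY$ belongs to $\mathcal E$. Its coactions are given on generators by $(Z\otimes\iota)\lambda$ and $(\iota\otimes Z)\rho$. Whenever a coaction is not specified, we use the trivial one defined by $g$.

Let $I=Z\otimes Z$ with its outer coactions. The comultiplication $Z\to I$ is a monomorphism in $\mathcal E$.

**Proposition 3.1.**

1. *$L:\mathcal C\to\mathcal E$ is exact, cocontinuous and strong monoidal.*
2. *$L:{}^Z\mathcal C\to\mathcal E$ is an equivalence. So is the analogous functor on right comodules.*
3. *$\mathcal E$ is ind-rigid. If $T\mathbf 1$ is finite, then $I$ is finite.*

*Proof.* Since $T$ is faithful and exact, it is conservative. Apply the Aguiar–Chase theorem with $S=T$ and $C=\mathbf 1$, and also its mirror image. It follows that $L$ is an equivalence from $\mathcal C$ to the left $Z$-comodules in $\mathcal C^T$, and also to the right $Z$-comodules in $\mathcal C^T$.

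(1) Exactness and cocontinuity are inherited from $T$. The first equivalence gives, for each $X'$, an equalizer
$$X'\to TX'\rightrightarrows Z\otimes TX'$$
with parallel maps $g\otimes TX'$ and $\psi_{\mathbf 1,X'}$. Apply the exact functor $L(X\otimes-)$ and use the first isomorphism in (1). We obtain an equalizer
$$L(X\otimes X')\to LX\otimes LX'\rightrightarrows LX\otimes Z\otimes LX' .$$
Checking on generators identifies the three maps as $\psi_{X,X'}$, $\psi_{X,\mathbf 1}\otimes LX'$ and $LX\otimes\psi_{\mathbf 1,X'}$. Thus $\psi$ induces an isomorphism
$$L(X\otimes X')\cong LX\,\square\,LX' . \tag{3}$$
Again on generators, it respects any given left coaction on $X$ and right coaction on $X'$. Coherence follows from the comonoidal axioms for $\psi$.

(2) The isomorphisms $L(V\otimes X)\cong V\otimes LX$ are right $Z$-colinear and compatible with tensor products in $V$, as one sees on generators. So the equivalence from $\mathcal C$ to right $Z$-comodules in $\mathcal C^T$ is an equivalence of left $\mathcal C^T$-module categories. Passing to left $Z$-comodules on both sides gives ${}^Z\mathcal C\simeq\mathcal E$. The other statement is symmetric.

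(3) Every left comodule $(Y,\lambda)$ in $\mathcal C$ is a directed union of subcomodules that are finite in $\mathcal C$. Indeed, if $X\subseteq Y$ is finite, then $\lambda(X)\subseteq Z\otimes X'$ for some finite $X'\subseteq Y$. The subcomodule $\lambda^{-1}(Z\otimes X')$ contains $X$, and it is contained in $X'$ by the counit law.

By part 2, $\mathcal E$ is therefore a Grothendieck category satisfying (R1). Its noetherian objects are the $LY$ with $Y$ a finite left comodule. They are equally the $LY'$ with $Y'$ a finite right comodule. The second isomorphism in (1) gives $I\cong LZ$, where $Z$ is the regular left comodule. So $I$ is finite if $T\mathbf 1$ is.

We now construct duals. Let $(Y,\lambda)$ be a finite left comodule, and put
$$c=(Z\otimes\mathrm{ev})(\lambda\otimes Y^\vee):Y\otimes Y^\vee\to Z,\qquad \rho=(Y^\vee\otimes c)(\mathrm{coev}\otimes Y^\vee).$$
Then $\rho$ is the usual right coaction on $Y^\vee$, the map $c$ is bicolinear, and
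$$(c\otimes Y)(Y\otimes\mathrm{coev})=\lambda,\qquad(\rho\otimes Y)\,\mathrm{coev}=(Y^\vee\otimes\lambda)\,\mathrm{coev}. \tag{4}$$
Define algebra maps
$$e:LY\,\square\,L(Y^\vee)\cong L(Y\otimes Y^\vee)\to Z,\qquad n:Z\to L(Y^\vee)\,\square\,LY$$
on generators by $c$ and $(\iota\otimes\iota)\,\mathrm{coev}$ respectively. The second identity in (4) shows that $n$ lands in the cotensor product. Both maps are bicolinear, because they are so on generators.

Consider the two triangle composites, omitting the final unit constraints:
$$LY\xrightarrow{(e\square1)(1\square n)}Z\,\square\,LY,\qquad L(Y^\vee)\xrightarrow{(1\square e)(n\square1)}L(Y^\vee)\,\square\,Z .$$
On generators they are
$$(c\otimes\iota)(Y\otimes\mathrm{coev})=(Z\otimes\iota)\lambda,\qquad(\iota\otimes c)(\mathrm{coev}\otimes Y^\vee)=(\iota\otimes Z)\rho .$$
So they are the coactions, which are inverse to the unit constraints. Hence $L(Y^\vee)$ is a noetherian dual of $LY$. The mirror argument gives duals on the other side, which proves (R2). Finally, $\square$ is cocontinuous by Lemma 2.1. ∎

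## 4. Proof of Theorem A

### 4.1. The action on Hopf modules

Let $S$ be any $T$-comodule-monad on $\mathcal M$. Equalizers in $\mathcal M^S$ and in $\mathcal H$ are computed in $\mathcal M$, and the action preserves equalizers in each variable. Therefore $\mathcal E$ acts on $\mathcal H$ by the cotensor product
$$E\,\square\,N=\operatorname{Eq}(E\cdot N\rightrightarrows E\cdot Z\cdot N).$$
This action preserves equalizers in each variable, and $E\mapsto U(E\,\square\,N)$ preserves directed colimits. Writing $Z\cdot N$ for the cofree Hopf module on an $S$-algebra $N$, we have
$$I\,\square\,N\cong Z\cdot N,\qquad E\,\square\,(Z\cdot N)\cong E\cdot N,\qquad R(Z\cdot N)\cong UN. \tag{5}$$
In the first formula $N$ is a Hopf module. The last follows by composing adjunctions, and it identifies $\gamma_{\mathbf 1,N}:KUN\to Z\cdot N$ with the counit of $K\dashv R$ at $Z\cdot N$.

By Proposition 3.1, $X*N=LX\,\square\,N$ defines an action of $\mathcal C$ on $\mathcal H$. The axioms for $\chi$ show that it induces coassociative, counital maps
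$$\theta_{X,M}:K(X\cdot M)\to X*KM .$$
For finite $X$, the map $\theta_{X,M}$ is invertible. This is the standard fact that oplax module functors are strong on dualizable objects. The inverse is
$$X*KM\xrightarrow{X*K(\mathrm{coev}\cdot M)}X*K(X^\vee\cdot X\cdot M)\xrightarrow{X*\theta}X*X^\vee*K(X\cdot M)\xrightarrow{\mathrm{ev}*1}K(X\cdot M).$$
Indeed, naturality and coassociativity of $\theta$ reduce both composites to the identity $(\mathrm{ev}\otimes X)(X\otimes\mathrm{coev})=\mathrm{id}_X$.

Finally, under the second isomorphism in (5),
$$\gamma_{X,N}=(X*\gamma_{\mathbf 1,N})\circ\theta_{X,UN}, \tag{6}$$
because both sides equal $\iota_X\cdot UN$ on generators.

### 4.2. (a) implies (b)

The map $G_C$ is invertible by the criterion of [MW]. Suppose $Sf$ is invertible. Then $Kf$ is invertible, and hence so is $K(X\cdot f)\cong X*Kf$ for every finite $X$. Since $F$ preserves colimits, $F(C\cdot f)$ is invertible.

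Now $C\cdot f$ is a map of cofree $C$-comodules, and $K_C$ is conservative. So $C\cdot f$ is invertible, and $f$ is invertible by Lemma 2.3.

### 4.3. (b) implies (c)

*Step 1: $\gamma_{\mathbf 1}$ is invertible.* The object $U(C*KM)$ is the directed colimit of the $U(X*KM)$ over finite $X\subseteq C$. Each $\theta_{X,M}$ is invertible, so every leg of this colimit factors through $U\theta_{C,M}$. Hence $U\theta_{C,M}$ is epic.

By (6) and invertibility of $\gamma_C$, the map $\theta_{C,UN}$ is also a split monomorphism. It is therefore invertible, and so is $C*\gamma_{\mathbf 1,N}$. Lemma 2.3, applied to the action $*$, shows that $\gamma_{\mathbf 1,N}$ is invertible.

*Step 2: $S$ is cocontinuous.* For finite $E\subseteq I$, let $\Phi_E:\mathcal M\to\mathcal M^S$ send $M$ to the $S$-algebra underlying $E\,\square\,KM$. This functor is a composite of three left adjoints: $K$, then $E\,\square\,-$, then the forgetful functor $\mathcal H\to\mathcal M^S$. So it is cocontinuous.

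By (5), the cocone $(\Phi_EM\to Z\cdot FM)_E$ becomes a colimit under $U$. It also becomes a colimit under $SU$, since $SU\cong Z\cdot U(-)$ by Step 1. A cocone of $S$-algebras with these two properties is a colimit in $\mathcal M^S$. Thus, pointwise,
$$FS\cong Z\cdot F(-)\cong\varinjlim_E\Phi_E ,$$
and $FS$ is cocontinuous.

Consequently $F$ inverts every comparison map $\operatorname{colim}SM_j\to S(\operatorname{colim}M_j)$. Since $S=UF$ is conservative, so is $F$. Hence $S$ is cocontinuous, and in particular additive.

*Step 3: coinvariants.* The category $\mathcal H$ is now abelian, and $U:\mathcal H\to\mathcal M$ is exact and cocontinuous. A conservative right exact functor between abelian categories is faithful, so $S$ reflects monomorphisms. Since $S\iota_M$ is split monic, $\iota_M$ is monic.

Since $\gamma_{\mathbf 1}$ is an isomorphism of comonads, each Hopf module $(N,\zeta)$ gives a descent pair $(UN,d)$ with $d=U(\gamma_{\mathbf 1,N}^{-1}\zeta)$. The identity $\gamma_{\mathbf 1,N}\,\iota=g\cdot UN$ gives $RN=D(UN,d)$. By Lemma 2.4, $R$ is cocontinuous. Being also a right adjoint, it is exact.

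For $N=KM$ we have $d=S\iota_M$. So $M\to RKM$ is invertible by Lemma 2.2.

### 4.4. (c) implies (d)

Since $S$ is cocontinuous, $\mathcal H$ is a cocomplete abelian category with exact directed colimits, and $U$ is exact, faithful and cocontinuous. Also $\mathcal H$ has a generator, because passing to algebras over an accessible monad, or coalgebras over an accessible comonad, preserves accessibility [AR, Chapter 2]. Thus $\mathcal H$ is a Grothendieck category. By Lemma 2.1, the action of $\mathcal E$ on it is exact and cocontinuous.

We check that Proposition 2.5 applies to this action and to $Z\to I$. In cases 2 and 3 this follows from Proposition 3.1.

In case 1, consider the functors $R_E=R(E\,\square\,-)$ for finite $E\subseteq I$. They are exact, and they preserve products because they are right adjoints. The functor $R$ preserves directed colimits, so (5) gives
$$UN\cong\varinjlim_E R_EN .$$
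Since products in $\mathcal M$ are exact, every $R_E$ kills the cokernel of a product of epimorphisms in $\mathcal H$. That cokernel is therefore zero. So $\mathcal H$ has exact products. This is the only use of exactness of $R$.

By Proposition 2.5 and (5), every Hopf module is a quotient of a cofree one.

Next, the epimorphisms $\varepsilon:C\to\mathbf 1$ and $\xi:FUN\to N$ give, by naturality,
$$\gamma_{\mathbf 1,N}\circ F(\varepsilon\cdot U\xi)=(L\varepsilon\cdot\xi)\circ\gamma_{C,FUN}.$$
The right side is epic, so $\gamma_{\mathbf 1,N}:KUN\to Z\cdot N$ is epic. Hence every Hopf module is a quotient of some $KM$. Applying this also to the kernel, every Hopf module is the cokernel of a map $KM'\to KM$.

The functor $K$ is fully faithful by (c), and it preserves cokernels. It is therefore an equivalence, and $S=UK$ is exact and faithful.

The counit $\gamma_{\mathbf 1,N}$ is now invertible. The map $\theta_{X,M}$ is invertible for all $X$, since its source and target preserve directed colimits in $X$. By (6), every $G_X$ is invertible.

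### 4.5. (d) implies (a)

The functor $S$ is exact and conservative, and $C\cdot-$ is exact by Lemma 2.1. The Aguiar–Chase theorem applies. This completes the proof of Theorem A. ∎

We also obtain the analogue of the finite projectivity in the Kreimer–Takeuchi theorem.

**Corollary 4.1.** *If $T\mathbf 1$ is finite and the equivalent conditions of Theorem A hold, then $S$ has both a left and a right adjoint.*

*Proof.* By (5), $S\cong R(I\,\square\,K-)$. Here $K$ and $R$ are equivalences, and $I$ has duals on both sides. ∎

## 5. Proof of Theorem B

If $K_C$ is an equivalence, then $C\otimes\mathrm{can}$ is bijective by [MW].

For part 2, surjectivity of the counit makes $k$ a direct summand of $C$. If $A\otimes_Bf=0$, then $K_C(C\otimes f)=0$. Hence $C\otimes f=0$, and so $f=0$. Thus $S$ is faithful, and its unit is monic as in §4.3. This is right purity.

It remains to prove that $K_C$ is an equivalence when $B\to A$ is right pure and $C\otimes\mathrm{can}$ is bijective. Write $s$ for the antipode and $V^{\mathrm{co}}$ for the coinvariants of a left $H$-comodule $V$. Colimits of comodules are computed in $k$-modules, whether or not $H$ is flat.

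An $H\otimes C$-coaction is a pair of commuting coactions. Hence $\mathcal H_C$ is the category of $C$-comodules in the category $\mathcal H$ of $(A,H)$-Hopf modules.

*Step 1: good modules.* Call an $A$-module *good* if it is a direct summand of $C\otimes N'$ for some $A$-module $N'$. Every object of $\mathcal H_C$ is good. If $N$ is good, so are $A\otimes_BN$, $A\otimes N$ and $N\otimes V$, where $V$ is any $k$-module and $A$ acts on the first factor.

Consider the comonad morphism
$$\gamma_N:A\otimes_BN\to H\otimes N,\qquad a\otimes n\mapsto a_{-1}\otimes a_0n .$$
We have $\gamma_{C\otimes N'}\cong(C\otimes\mathrm{can})\otimes_AN'$, so $\gamma_N$ is bijective for good $N$.

If $(N,\zeta)$ is a good Hopf module, then $\gamma$ is invertible at both $N$ and $A\otimes_BN$. Therefore $d=\gamma_N^{-1}\zeta$ makes $N$ a coalgebra over the comonad $A\otimes_B-$ on $A$-modules. In particular $(N,d)$ is a descent pair, and $N^{\mathrm{co}}=D(N,d)$.

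*Step 2: for a good Hopf module $N$, the functor $V\mapsto(V\otimes N)^{\mathrm{co}}$ on left $H$-comodules is cocontinuous.* With the diagonal coaction, $N\otimes V$ is a good Hopf module. By Lemma 2.4, the functor $V\mapsto(N\otimes V)^{\mathrm{co}}$ is cocontinuous. We now exchange the two factors.

The map $h\otimes v\mapsto v_{-1}h\otimes v_0$ has inverse $h\otimes v\mapsto s^{-1}(v_{-1})h\otimes v_0$. Hence $\sum v\otimes n\in V\otimes N$ is coinvariant if and only if
$$\sum n_{-1}\otimes n_0\otimes v=\sum s^{-1}(v_{-1})\otimes n\otimes v_0 .$$
The map $h\otimes v\mapsto hv_{-1}\otimes v_0$ has inverse $h\otimes v\mapsto hs(v_{-1})\otimes v_0$. Hence $\sum n\otimes v\in N\otimes V$ is coinvariant if and only if the same equation holds with $s$ in place of $s^{-1}$.

Let $V'$ be $V$ with its coaction twisted by the coalgebra automorphism $s^{-2}$. The flip gives a natural isomorphism $(V\otimes N)^{\mathrm{co}}\cong(N\otimes V')^{\mathrm{co}}$, which proves the claim.

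It follows that the canonical maps
$$X\otimes N^{\mathrm{co}}\to(X\otimes N)^{\mathrm{co}},\qquad Y\otimes_B(A\otimes N)^{\mathrm{co}}\to\big((Y\otimes_BA)\otimes N\big)^{\mathrm{co}} \tag{7}$$
are bijective for every $k$-module $X$ and every right $B$-module $Y$, both with trivial coaction. Indeed, all four functors are cocontinuous in $X$ or $Y$, and the maps are bijective for $X=k$ and $Y=B$.

*Step 3: the counit $A\otimes_BN^{\mathrm{co}}\to N$ is bijective for every good Hopf module $N$.* First consider the good Hopf module $N_1=A\otimes N$, with the diagonal coaction, and let $d$ be its descent map. Taking $Y=A$ in (7) shows that $S$ preserves the equalizer defining $N_1^{\mathrm{co}}$. Thus
$$A\otimes_BN_1^{\mathrm{co}}\cong\ker(Sd-S\iota_{N_1}).$$
By the canonical split equalizer of a coalgebra over a comonad, this kernel is $d(N_1)$. The action $A\otimes_BN_1\to N_1$ maps it bijectively onto $N_1$. So the counit is bijective at $N_1$. Replacing $N$ by $N_1$ shows that it is also bijective at $A\otimes N_1$.

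Now
$$A\otimes A\otimes N\rightrightarrows A\otimes N\to N$$
is a coequalizer of Hopf modules. It is split as a diagram of $H$-comodules, by inserting $1\in A$ on the left. Coinvariants therefore preserve it, and $A\otimes_B-$ preserves the resulting coequalizer. Hence the counit is bijective at $N$.

*Step 4: conclusion.* Let $N\in\mathcal H_C$. By (7) with $X=C$ and $X=C\otimes C$, the $C$-coaction of $N$ restricts to a $C$-coaction on the $B$-module $N^{\mathrm{co}}$. The counit $K_C(N^{\mathrm{co}})\to N$ is $C$-colinear, and it is bijective by Step 3.

Let $M\in{}^C\mathcal M$. Then $KM$ is good, with descent map $S\iota_M$. By Lemma 2.2, the unit $M\to(KM)^{\mathrm{co}}$ is bijective. It is $C$-colinear because $\iota_M$ is, and because $C\otimes(KM)^{\mathrm{co}}\to C\otimes KM$ is injective by (7). So $K_C$ is an equivalence. ∎

**Example 5.1.** Here is an extension covered by Theorem B for which flatness, bimodule purity and relative injectivity all fail.

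Take $k=\mathbb Z$ and a nonsplit extension $0\to\mathbb Ze\to E_0\to\mathbb Q\to0$. Put
$$E=E_0\oplus\mathbb Z/2,\qquad P=E/\mathbb Ze,\qquad H_0=\operatorname{Sym}P,\qquad A_0=\operatorname{Sym}(E)/(e-1).$$
Let $P$ be primitive in $H_0$, and give $A_0$ the coaction $y\mapsto\bar y\otimes1+1\otimes y$ for $y\in E$.

Two additive maps from $E$ to a commutative ring that send $e$ to $1$ differ by a unique additive map from $P$. By the Yoneda lemma, $\mathrm{can}$ is bijective for $\mathbb Z\to A_0$. The extension splits over each cyclic subgroup of $\mathbb Q$, so $\mathbb Z\to A_0$ is a directed colimit of split monomorphisms and is pure. It does not split, since $\mathbb Ze\subset E_0$ does not.

Let $W=\mathbb Z\langle x,\partial\rangle/(\partial x-x\partial-1)$. This is a free Galois extension of $B=\mathbb Z[x]$ for the Hopf algebra $\mathbb Z[\partial]$ with $\partial$ primitive. Then $A=W\otimes A_0$ is right pure over $B$ and Galois for $H=\mathbb Z[\partial]\otimes H_0$. So $K_C$ is an equivalence for every coalgebra $C$. However:

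* $A$ has $2$-torsion, so it is not flat over $B$.
* $A^+\to B^+$ has no bimodule section. Such a section would extend every character of $B$ to one vanishing on $\partial x-x\partial=1$.
* $A$ is not a relatively injective comodule. Otherwise $B=A^{\mathrm{co}H}$ would be an additive retract of $A$, and $\mathbb Z\to A_0$ would split.

Without an antipode, the hypothesis on $C$ can still be removed. The reason holds in arbitrary categories.

**Proposition 5.2.** *Let $T$ be any bimonad, and assume only the hypotheses of the Aguiar–Chase theorem on $\mathcal M$ and $S$. Suppose the object $C$ is a retract in $\mathcal C$ of a $T$-algebra $V$ for which the canonical maps $F(V\cdot M)\to V\cdot FM$ are invertible. Then $K_C$ is an equivalence if and only if $G_C$ is invertible.*

*Proof.* The functor $F$ is conservative and preserves equalizers of coreflexive $F$-split pairs. These equalizers are therefore exactly the forks on coreflexive pairs that $F$ sends to split forks. Since $F(V\cdot-)\cong V\cdot F(-)$, this class of forks is stable under $V\cdot-$. Hence $V\cdot-$ and $V\cdot V\cdot-$ preserve these equalizers. So do their retracts $C\cdot-$ and $C\cdot C\cdot-$, and the Aguiar–Chase theorem applies. ∎

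For a bialgebra $H$, take $V=C$ with the trivial $H$-action. This deletes the flatness of $C$ from [AC, Theorem 6.4].

## 6. The structural hypotheses cannot be dropped

In each example below, (b) holds and (a) fails.

**Example 6.1 (exactness of $T$).** Skryabin [Sk, Theorem 0.1, Lemma 1.2] proved that every nonsemisimple finite-dimensional Hopf algebra $H_0$ embeds in a Hopf algebra $H$ with bijective antipode that is neither left nor right flat over $H_0$.

Take $\mathcal C=\mathcal M=H_0\text{-Mod}$, which is ind-rigid and has exact products. Let $S=T=H\otimes_{H_0}-$. This is a cocontinuous Hopf monad, by the usual tensor identities. It is faithful, hence conservative, because $H_0$ is self-injective and so is a summand of $H$ as a right $H_0$-module.

The category $\mathcal H$ is abelian with $U$ exact. If $K$ were an equivalence, $T=UK$ would be exact, which it is not.

**Example 6.2 (conditions 1–3).** Let $k$ be a field of characteristic zero. Let $H$ be the coordinate ring of $\mathbb G_a^2\rtimes\mathbb G_m$, where $\mathbb G_m$ acts by scalars. Take $T=H\otimes-$ on $\mathcal C=\mathrm{Vec}_k$.

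On left $H$-comodules, let $SM=H\otimes M$ be the cofree comodule. It is a monad whose unit is the coaction and whose multiplication is $H\otimes\varepsilon\otimes M$. Define
$$\chi_{X,M}(h\otimes z\otimes m)=\big(s(h_2)m_{-1}\otimes z\big)\otimes(h_1\otimes m_0).$$
This is coassociative and counital because the antipode $s$ is an anti-coalgebra map. Compatibility with the unit and with the multiplication follows from $s(h_1)h_2=\varepsilon(h)1$ and $h_1s(h_2)=\varepsilon(h)1$ respectively. The Galois map is
$$h\otimes z\otimes h'\otimes m\mapsto s(h_2)h'\otimes z\otimes h_1\otimes m,$$
which is invertible. By the Aguiar–Chase theorem, $K$ is an equivalence on the category of all comodules.

Comodules are the $\mathbb Z$-graded $k[x,y]$-modules on which $x$ and $y$ act locally nilpotently, where $\deg x=\deg y=1$. Let $\mathcal M$ be the full subcategory of those $V$ for which
$$V_{-2}\xrightarrow{(y,-x)}V_{-1}^{\,2}\xrightarrow{(x,\,y)}V_0\to0$$
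is exact.

Replacing $V_0$ by the cokernel of the first map defines a right adjoint to the inclusion of $\mathcal M$. This adjoint inverts exactly the maps that are bijective in all nonzero degrees. So $\mathcal M$ is equivalent to the Gabriel quotient by the localizing subcategory of modules concentrated in degree zero. It is therefore a Grothendieck category, and $\mathrm{Vec}_k$ acts on it cocontinuously.

The regular comodule $H$ is a direct sum of shifts of $k[u,v]$, with $x=\partial_u$ and $y=\partial_v$. It lies in $\mathcal M$ by the polynomial Poincaré lemma. Hence $S$ restricts to a conservative comodule-monad on $\mathcal M$ with invertible Galois maps.

The trivial comodule $k$ is not in $\mathcal M$, but the object underlying $K(k)$ is $H\in\mathcal M$. Since $K$ is fully faithful on all comodules, this Hopf module is not isomorphic to $K(V)$ for any $V\in\mathcal M$.

**Example 6.3 (rigidity).** Let $\Lambda=k[x]/(x^2)$ for a field $k$, and take $\mathcal C=\mathcal M=(\Lambda\text{-Mod},\otimes_\Lambda)$.

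The strong monoidal functor $\Lambda\otimes_k-:\mathrm{Vec}_k\to\mathcal C$ has left adjoint $\Lambda^*\otimes_\Lambda-$. Since $\Lambda^*\cong\Lambda$, this is isomorphic to the forgetful functor. The Hopf operators of the adjunction are invertible: this is clear for the vector space $k$, and both sides preserve direct sums. By [BLV, Proposition 2.14], the associated monad $T$ is a Hopf monad. It is faithful, exact and cocontinuous. Put $S=T$.

Let $C=\Lambda\oplus kt$, with $xt=0$, the element $1$ grouplike and $t$ primitive. Let $j:k\to\Lambda$ be the inclusion of the socle. The cofree comodule functor is a right adjoint, so $C\otimes_\Lambda j$ is a monomorphism in ${}^C\mathcal M$. Its underlying map is not injective. Since $T$ is faithful, the map underlying $K_C(C\otimes_\Lambda j)$ is not injective either.

But $TC$ is free over $\Lambda$, so kernels in $\mathcal H_C$ are computed in $\mathcal M$, and all monomorphisms of $\mathcal H_C$ are injective. Hence $K_C$ does not preserve monomorphisms and is not an equivalence.
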